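\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lm}{Lemma}
\newtheorem{pr}{Proposition}
\newtheorem{co}{Corollary}
\def\N{\mathbb{N}}
\def\E{\mathbb{E}}
\def\Fp{\mathcal{F}_p}
\def\W{\mathcal{W}}
\def\B{\mathcal{B}}
\def\D{\mathcal{D}}
\def\a{\alpha}
\def\g{\gamma}
\def\G{\Gamma}
\def\e{\varepsilon}
\def\pf{\noindent{\bf Proof: \ }}
\newcommand{\qed}{\hfill\vrule height6pt width6pt depth0pt\medskip}

\title{Subspaces of $L_p$, $p>2$, that do not embed into $L_p(\mu)$ with $\mu$ finite}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Johnson and Schechtman \cite{js} proved that, for $1\le p<2$, a copy of $\ell_p(\aleph_1)$ is the only obstruction to embedding a subspace of an $L_p$ space into $L_p(\mu)$ with $\mu$ finite, and they conjectured the same for $2<p<\infty$. We show that the conjecture fails for every such $p$, and that it cannot be repaired by forbidding countably many further spaces. Under the continuum hypothesis, a complete set of forbidden spaces exists if and only if there is an $\omega_1$-strongly compact cardinal.
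\end{abstract}

\section{Introduction}

Let $\Fp$ be the class of spaces that embed isomorphically into $L_p(\mu)$ for some finite measure $\mu$. The main theorem of \cite{js} says that, for $1\le p<2$, a subspace of an $L_p$ space belongs to $\Fp$ exactly when it does not contain $\ell_p(\aleph_1)$. The case $p=1$ goes back to Rosenthal \cite{ros1}, and the necessity of the condition to Enflo and Rosenthal \cite{er}. Johnson and Schechtman conjectured that the theorem remains true for $2<p<\infty$, and they proved this for complemented subspaces. We know of no later progress on the conjecture.

Proposition \ref{example} gives a counterexample $Y_p$ for each $p>2$. It is a subspace of $\ell_p(\aleph_1;\ell_2)\oplus_p\ell_2(\aleph_1)$ with an unconditional basis. Theorem \ref{two} shows that $\ell_p(\aleph_1)$ and $Y_p$ are the only obstructions among subspaces of $\ell_p(\G;\ell_2)\oplus_p H$, where $H$ is a Hilbert space, and that the original conjecture holds for subspaces of $\ell_p(\G)\oplus_p H$.

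This suggests looking for a longer list. Call a set $\mathcal Z$ of Banach spaces a {\sl complete set of obstructions} if a subspace of an $L_p$ space belongs to $\Fp$ exactly when it contains no isomorphic copy of a member of $\mathcal Z$. Our main result, Theorem \ref{main}, is that for $p>2$ there is no finite or countable complete set of obstructions. It is proved in ZFC. The remark closing Section 2 covers $0<p<1$, so the criterion of \cite{js} is valid precisely for $0<p<2$.

Section 3 deals with uncountable lists. A complete set of obstructions must be at least as large as the first weakly inaccessible cardinal, and there is none if no such cardinal exists. If no cardinal $\le 2^{\aleph_0}$ is weakly inaccessible, the existence of a complete set of obstructions is equivalent to the existence of an $\omega_1$-strongly compact cardinal.

Our examples descend from Rosenthal's space $X_p$ \cite{ros2}. In particular, $Y_p$ is an uncountable $(p,2)$-sum of the kind studied by Alspach \cite{al}; see also \cite{at}. Passing to limits of squares of functions is a familiar device in $L_p$, $p>2$; see \cite{jmst,hos}. The set theoretic sources are indicated where they are used.

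One question is left open. The proof of Theorem \ref{main} uses spaces of large density character. We show that $\ell_p(\aleph_1)$ and $Y_p$ do not suffice even for spaces of density character $\aleph_1$, but we do not know whether some other finite list suffices for those spaces.

\section{Main Results}

Scalars are real and subspaces are closed. Except in the remark ending this section, $2<p<\infty$ and $r=p/2$. We regard a Hilbert space as a space of centered Gaussian variables, and thus isometrically as a subspace of $L_p$ of a probability space. A space that has a one to one operator into a Hilbert space does not contain $\ell_p(\aleph_1)$ \cite[Proposition 1]{js}. In particular, $\ell_p(\aleph_1)\notin\Fp$.

If $(e_i)$ is a $1$-unconditional basis and $J$ is an isomorphic embedding of its closed span into an $L_p$ space, then Khintchine's inequality gives
\begin{equation}\label{kh}
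\Big\|\sum c_i|Je_i|^2\Big\|_r\approx\Big\|\sum \sqrt{c_i}\,e_i\Big\|^2
\end{equation}
for all finitely supported $c_i\ge0$, with constants depending only on $p$ and $J$.

For an uncountable cardinal $\aleph$, let $Y_p(\aleph)$ be the space with basis $(e_{\a,n})_{\a<\aleph,\,n\ge1}$ and norm
$$
\Big\|\sum a_{\a,n}e_{\a,n}\Big\|^p=\sum_\a\Big(\sum_n a_{\a,n}^2\Big)^{p/2}+\Big(\sum_{\a,n}4^{-n}a_{\a,n}^2\Big)^{p/2}.
$$
It is isometric to a subspace of $\ell_p(\aleph;\ell_2)\oplus_p\ell_2(\aleph)$, hence to a subspace of an $L_p$ space. Put $Y_p=Y_p(\aleph_1)$.

\begin{pr}\label{example}
The space $Y_p(\aleph)$ does not contain $\ell_p(\aleph_1)$. It does not embed into any space $(\sum_{\g\in\G}L_p(\mu_\g))_p$ with all $\mu_\g$ finite and $|\G|<\aleph$. In particular, $Y_p\notin\Fp$.
\end{pr}

\pf The second term of the norm defines a one to one operator into a Hilbert space, which proves the first assertion. The second rests on two facts.
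\begin{itemize}
\item[(i)] If $R$ is an operator from $Y_p(\aleph)$ into a Hilbert space, then $\lim_n\|Re_{\a,n}\|=0$ for all but countably many $\a$.
\item[(ii)] If $J$ embeds $Y_p(\aleph)$ into $(\sum_\g L_p(\mu_\g))_p$, with any number of finite measures $\mu_\g$, then there is no $\a$ such that $\lim_n\|(Je_{\a,n})_\g\|_2=0$ for every $\g$.
\end{itemize}
For (i), let $\|R\|=1$, fix $n$, and suppose that $\|Re_{\a,n}\|>2^{1-n}$ for $k$ values of $\a$. Summing over these $\a$ and averaging over signs, we get
$$
4k4^{-n}<\E\Big\|R\sum\pm e_{\a,n}\Big\|^2\le k^{1/r}+k4^{-n}.
$$
Since $r>1$, this bounds $k$ in terms of $n$, and (i) follows.

If $\a$ violated (ii), the bounded sequence $(|Je_{\a,n}|^2)_n$ would be weakly null in $L_r$. By Mazur's theorem it would have convex combinations of arbitrarily small norm. This contradicts (\ref{kh}), because $\|\sum_n\sqrt{c_n}e_{\a,n}\|\ge1$ when $\sum c_n=1$.

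If $|\G|<\aleph$, applying (i) to each of the operators $x\mapsto (Jx)_\g\in L_2(\mu_\g)$ produces an $\a$ that violates (ii). \qed

Our embeddings will come from the following standard use of Rosenthal's inequality.

\begin{lm}\label{embed}
Let $X\subset(\sum_{t\in T}L_p(\mu_t))_p$, where the $\mu_t$ are probabilities. Suppose that there are numbers $w_t>0$ and $C>0$ with $\sum_t w_t\|x_t\|_2^2\le C\|x\|^2$ for all $x\in X$. Then $X\in\Fp$.
\end{lm}

\pf By decreasing the $w_t$ we may assume that $C=1$ and $w_t\le1$. Let $\eta_t$ be a symmetric variable, taking at most three values, with $\|\eta_t\|_p=1$ and $\|\eta_t\|_2^2=w_t$. On a product space, make all the $\eta_t$ and all the coordinates $\omega_t$, with laws $\mu_t$, independent. Rosenthal's inequality \cite{ros2} says that $\|\sum\xi_t\|_p$ is equivalent to $\max\{(\sum\|\xi_t\|_p^p)^{1/p},(\sum\|\xi_t\|_2^2)^{1/2}\}$ for independent mean zero variables, with constants depending only on $p$. For $\xi_t=\eta_tx_t(\omega_t)$ this maximum is $\|x\|$. So $x\mapsto\sum_t\eta_tx_t(\omega_t)$ is the required embedding. \qed

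\begin{thm}\label{two}
Let $H$ be a Hilbert space and let $X$ be a subspace of $\ell_p(\G;\ell_2)\oplus_pH$. Then $X\in\Fp$ if and only if neither $\ell_p(\aleph_1)$ nor $Y_p$ embeds into $X$. If $X\subset\ell_p(\G)\oplus_pH$, then $X\in\Fp$ if and only if $\ell_p(\aleph_1)$ does not embed into $X$.
\end{thm}

\pf Only sufficiency needs proof. Write $x=((x_\g)_{\g\in\G},x_H)$ and $|x|=\|x_H\|$. Fix orthonormal bases of $\ell_2$ and $H$. They give an unconditional basis of the ambient space.

As in \cite{js}, we use the fact that the reflexive space $X$ has a biorthogonal system $(b_\beta,b_\beta^*)$ whose two halves have dense spans in $X$ and $X^*$ \cite[Theorem 4.2]{ziz}. Each $b_\beta$ has countable support. Each coordinate functional, restricted to $X$, lies in the closed span of countably many $b_\beta^*$, so it vanishes on all the other $b_\beta$. Link two coordinates if they belong to the same $\g$ or to the support of the same $b_\beta$. The connected components of this graph are countable, and the corresponding coordinate projections $P_i$ leave $X$ invariant.

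Put $X_i=P_iX$ and $x^i=P_ix$, and let $\G_i$ be the countable set of those $\g$ that belong to the component $i$. Within a factor $2$,
\begin{equation}\label{sum}
\|x\|\approx\max\Big\{\Big(\sum_i\|x^i\|^p\Big)^{1/p},\Big(\sum_i|x^i|^2\Big)^{1/2}\Big\}.
\end{equation}
Call $i$ {\sl bad} if there are $\g\in\G_i$ and a sequence $(y_n)$ in the unit ball of $X_i$ with $|y_n|\to0$ and $\inf_n\|(y_n)_\g\|>0$.

Suppose first that only countably many $i$ are bad. These $X_i$ span a separable complemented subspace of $X$, which belongs to $\Fp$. So we may assume that no $i$ is bad. Then for $\g\in\G_i$ and $\e>0$ there is $C$ such that
$$
\|x_\g\|^2\le\e^2\|x\|^2+C^2|x|^2\qquad(x\in X_i).
$$
Maurey's theorem \cite{mau} says that a Hilbert space valued operator on a subspace of a space of type $2$ extends to the whole space, its norm growing by a factor that depends only on the type $2$ constant. Apply it to $(\e x,Cx_H)\mapsto x_\g$ on a subspace of $X_i\oplus_2H$. Since $\e$ is arbitrary, we can find operators $A_\g:H\to\ell_2$ with
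$$
\|x_\g-A_\g x_H\|\le\e_\g\|x\|\quad(x\in X_i,\ \g\in\G_i),\qquad \sum_{\g\in\G_i}\e_\g^p\le2^{-p}.
$$
Define $Sx$ by replacing $x_\g$ with $A_\g x^i_H$ for $\g\in\G_i$ and keeping $x_H$. Then $\|Sx-x\|\le\frac12(\sum\|x^i\|^p)^{1/p}\le\frac12\|x\|$, so $S$ is an isomorphism on $X$. Choose $w_\g>0$ with $\sum_{\g\in\G_i}w_\g\|A_\g\|^2\le1$ for every $i$. Then $\sum_\g w_\g\|(Sx)_\g\|^2\le|x|^2\le\|Sx\|^2$, and Lemma \ref{embed} gives $X\in\Fp$.

Suppose next that uncountably many $i$ are bad and that $X$ does not contain $\ell_p(\aleph_1)$. Unit vectors from distinct $X_i$ on which $|\cdot|$ vanishes span an $\ell_p$ space isometrically. Hence $|\cdot|$ is a norm on $X_i$ for all but countably many $i$. For such an $i$, a sequence witnessing badness is weakly null. This is impossible if $X\subset\ell_p(\G)\oplus_pH$, so the last assertion of the theorem is proved.

In general, there are $0<c\le1$ and uncountably many $i$ with the following properties. The space $X_i$ contains a unit vector $z_i$ with $|z_i|\ge c$. Its unit ball contains a weakly null sequence $(y_{i,n})_n$ with $|y_{i,n}|\le4^{-n}$ and $\|(y_{i,n})_\g\|\ge c$, for some $\g\in\G_i$ independent of $n$.

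After passing to subsequences, the $y_{i,n}$ differ from their restrictions to disjoint sets of coordinates by vectors whose norms sum over $n$ to at most $c/4$. The ambient space is $2$-convex, and disjoint vectors have orthogonal $\g$-components. Therefore
$$
\frac c2\Big(\sum_n a_n^2\Big)^{1/2}\le\Big\|\sum_n a_ny_{i,n}\Big\|\le2\Big(\sum_n a_n^2\Big)^{1/2}.
$$
By the Cauchy--Schwarz inequality, also $|\sum_n a_ny_{i,n}|\le(\sum_n4^{-n}a_n^2)^{1/2}$.

Among these indices choose distinct $i(\a)$ and $i(\a,n)$, for $\a<\aleph_1$ and $n\ge1$, and let
$$
x=\sum a_{\a,n}\big(y_{i(\a),n}+2^{-n}z_{i(\a,n)}\big).
$$
Put $A=(\sum_\a(\sum_na_{\a,n}^2)^{p/2})^{1/p}$ and $B=(\sum4^{-n}a_{\a,n}^2)^{1/2}$. The first term of the maximum in (\ref{sum}) lies between $cA/2$ and $2A+B$, and the second lies between $cB$ and $2B$. Thus $Y_p$ embeds into $X$. \qed

For arbitrary subspaces of $L_p$, no theorem of this form is true.

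\begin{thm}\label{main}
Let $2<p<\infty$, and let $Z_1,Z_2,\dots$ be Banach spaces that do not belong to $\Fp$. Then there is a subspace $X$ of an $L_p$ space, with an unconditional basis, such that $X\notin\Fp$ and no $Z_n$ embeds into $X$.
\end{thm}

We shall construct, for uncountably many cardinals $\kappa$, a space of density character $\kappa$ that lies outside $\Fp$ although all its smaller subspaces lie in $\Fp$. The idea is to encode the problem of choosing the weights in Lemma \ref{embed}.

A {\sl weight system} on a set $V$ is a compact convex set $\W\subset[0,1]^V$ such that for each $v\in V$ some $w\in\W$ has $w(v)>0$. A subset of $V$ is {\sl charged} if some $w\in\W$ is strictly positive on it. Since $\W$ is closed under countable convex combinations, a countable union of charged sets is charged.

Call a cardinal $\kappa$ {\sl critical} if there is a weight system on a set $V$ of cardinality $\kappa$ such that $V$ is not charged but every subset of smaller cardinality is. Critical cardinals are uncountable. In any weight system that has uncharged sets, the least cardinality of such a set is critical, as one sees by restricting $\W$.

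The second construction in the next proof is modelled on the Sierpi\'nski--Kuratowski decompositions of products \cite{kur}.

\begin{lm}\label{many}
The cardinal $\aleph_1$ is critical, and every countable set of critical cardinals has a critical strict upper bound. In particular, there are uncountably many critical cardinals.
\end{lm}

\pf For $\aleph_1$ take $\W=\{w\ge0:\sum_{\a<\aleph_1}w(\a)\le1\}$.

Let $(V_n,\W_n)$ witness that $\kappa_n$ is critical, $n\ge1$. On $\prod V_n$ consider the weight system of all functions
$$
(v_n)\mapsto\sum_n2^{-n}w_n(v_n),\qquad w_n\in\W_n.
$$
Each of them vanishes somewhere, since each $w_n$ does. A set of cardinality less than $\kappa_n$ is charged, because its $n$th projection is. So there is a critical $\kappa\ge\sup\kappa_n$.

It remains to find a critical cardinal above $\kappa$. Let $\W$ be a system on $\kappa$ witnessing that $\kappa$ is critical. On $\kappa^\kappa\times\kappa$ consider the weight system of all functions
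$$
(f,\a)\mapsto\tfrac12\big(w_f(\a)+w'_\a(f(\a))\big),
$$
where $w_f$ $(f\in\kappa^\kappa)$ and $w'_\a$ $(\a<\kappa)$ are arbitrary members of $\W$. Each of these functions has a zero: choose $f$ with $w'_\a(f(\a))=0$ for all $\a$, and then $\a$ with $w_f(\a)=0$.

On the other hand, a set of cardinality at most $\kappa$ is contained in a set $\{f_\xi:\xi<\kappa\}\times\kappa$ with distinct $f_\xi$. To charge it, take $w_{f_\xi}$ strictly positive on $\{\a:\a<\xi\}$ and $w'_\a$ strictly positive on $\{f_\xi(\a):\xi\le\a\}$. \qed

The next lemma is a form of Kelley's intersection number argument \cite{kel}.

\begin{lm}\label{color}
A critical cardinal has a witness $(V,\W)$ with the following property. Every partition of $V$ into countably many sets has a piece that contains, for all $\delta>0$ and $L\in\N$, a nonempty finite set $F$ with $|F|$ divisible by $L$ and
$$
\sum_{v\in F}w(v)\le\delta|F|\qquad(w\in\W).
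$$
\end{lm}

\pf Start with any witness $(V_0,\W_0)$. Let $V=V_0\times\aleph_1$ and put $w(v,\xi)=w(v)$ for $w\in\W_0$. This is again a witness.

Given a partition $(V^n)$ of $V$, let $A_n$ be the set of $v\in V_0$ such that $(v,\xi)\in V^n$ for infinitely many $\xi$. These sets cover $V_0$, so some $A_n$ is not charged. By compactness there is a finite $A\subset A_n$ with $\max_w\min_{v\in A}w(v)<\delta/2$. The minimax theorem gives a probability vector $(a_v)_{v\in A}$ with $\sum a_vw(v)<\delta/2$ for all $w$. Approximate it within $\delta/2$ in the $\ell_1$ norm by a probability vector $(m_v/m)$, where the $m_v$ are integers and $L$ divides $m$. Let $F$ consist of $m_v$ points of $V^n$ above each $v\in A$. \qed

\begin{pr}\label{crit}
Let $\kappa$ be critical. There is a subspace $X$ of an $L_p$ space, with a $1$-unconditional basis of cardinality $\kappa$, such that $X\notin\Fp$ but every subspace of $X$ of density character less than $\kappa$ belongs to $\Fp$. Moreover, $X$ contains neither $\ell_p(\aleph_1)$ nor $Y_p$.
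\end{pr}

\pf {\sl The space.} Take $(V,\W)$ as in Lemma \ref{color}. Let $T$ be the set of nonempty finite sequences in $V$, and let $\B$ be the set of nonempty finite subsets of $T$. For $w\in\W$, $t=(v_1,\dots,v_m)\in T$ and $B\in\B$, put
$$
\bar w(t)=\min_iw(v_i),\qquad \phi(B)=\sup_{w\in\W}\sum_{t\in B}\bar w(t).
$$
Then $0<\phi(B)\le|B|$, since finite subsets of $V$ are charged.

Let $\D_n$ be the set of dyadic subintervals of $[0,1]$ of length $2^{-n}$, and let $\D=\bigcup_{n\ge0}\D_n$. For a finitely supported $c\ge0$ on $\B\times\D$, write $c_B=\sum_Ic_{B,I}1_I$ and define
$$
N(c)^r=\sum_{t\in T}\int_0^1\Big(\sum_{B\ni t}c_B\Big)^r+\Big(\sum_B\phi(B)\int_0^1c_B\Big)^r.
$$
Note that $N(c)$ depends only on the functions $c_B$. Let $X$ have basis $(e_{B,I})$ and norm
$$
\Big\|\sum a_{B,I}e_{B,I}\Big\|=N\big((a_{B,I}^2)\big)^{1/2}.
$$
To realize $X$ in an $L_p$ space, take independent centered Gaussian variables $g_{B,I}$ of $L_p$ norm one. For $x=\sum a_{B,I}e_{B,I}$ put
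$$
x_t=\sum_{B\ni t}\sum_Ia_{B,I}\,1_I\otimes g_{B,I}\quad(t\in T),\qquad
x_*=\sum_{B,I}a_{B,I}\,(\phi(B)|I|)^{1/2}g_{B,I}.
$$
These functions live on probability spaces, and $\|x\|^p=\sum_t\|x_t\|_p^p+\|x_*\|_p^p$.

\medskip
{\sl Subspaces.} The definition of $\phi$ gives
\begin{equation}\label{weights}
\sum_t\bar w(t)\|x_t\|_2^2\le\|x_*\|_2^2\le\|x\|^2\qquad(w\in\W,\ x\in X).
\end{equation}
A subspace of density character less than $\kappa$ involves fewer than $\kappa$ basis vectors, hence fewer than $\kappa$ elements of $V$. Some $w\in\W$ is strictly positive on all of these elements. So the subspace belongs to $\Fp$, by (\ref{weights}) and Lemma \ref{embed}.

The map $x\mapsto x_*$ is one to one, so $X$ does not contain $\ell_p(\aleph_1)$. By (\ref{weights}), each $\|x_t\|_2$ is dominated by a multiple of $\|x_*\|_2$. Facts (i) and (ii) in the proof of Proposition \ref{example} then show that $X$ does not contain $Y_p$.

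\medskip
{\sl Consequences of an embedding.} Assume from now on that $J$ embeds $X$ into $L_p(\Omega)$, where $\Omega$ is a probability space. Put $f_{B,I}=|Je_{B,I}|^2$. By (\ref{kh}), after rescaling $J$, there is $K\ge1$ such that $N(c)\le\|\sum c_{B,I}f_{B,I}\|_r\le KN(c)$. Fix a free ultrafilter on $\N$ and define, as a weak limit in $L_r(\Omega)$ along this ultrafilter,
$$
\nu_B(I)=\lim_n\sum_{I'\in\D_n,\ I'\subset I}f_{B,I'}.
$$
The sums are bounded in $L_r$, because subdividing intervals does not change $N$. Clearly $\nu_B(I)\ge0$, and $\nu_B(I)$ is the sum of the values of $\nu_B$ on the two halves of $I$. Furthermore,
\begin{equation}\label{nu}
N(c)\le\Big\|\sum c_{B,I}\nu_B(I)\Big\|_r\le KN(c).
\end{equation}
Indeed, by Mazur's theorem the sum in (\ref{nu}) is a norm limit of sums $\sum c'_{B,I}f_{B,I}$ in which $c'$ is a convex combination of subdivisions of $c$. For these, $c'_B=c_B$ for every $B$, so $N(c')=N(c)$.

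Call $B$ {\sl exceptional} if $\|\nu_B([0,1])\|_1>2K\phi(B)$. Let $B_1,\dots,B_k$ be disjoint exceptional sets with $|B_i|\le b$ and $\phi(B_i)\ge1/b$. Since $\Omega$ is a probability space, (\ref{nu}) yields
$$
2K\sum_i\phi(B_i)<\Big\|\sum_i\nu_{B_i}([0,1])\Big\|_r\le K\Big((kb)^{1/r}+\sum_i\phi(B_i)\Big).
$$
Hence $k/b<(kb)^{1/r}$, which bounds $k$ in terms of $b$. Taking a maximal disjoint family of such sets for each $b\in\N$, we obtain a countable subset of $T$ that meets every exceptional set. Choose $v_0\in V$ that is not the first term of any sequence in this countable set. Then
\begin{equation}\label{L1}
\|\nu_B([0,1])\|_1\le2K\phi(B)\quad\text{if all members of $B$ begin with $v_0$.}
\end{equation}

For a finitely supported $u\ge0$ on $\B$, put $\hat u=\sum u_B1_B\in\ell_r(T)$. Give $\D_n\times\Omega$ the product of counting measure and the probability on $\Omega$, and define on it the function
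$$
G_nu(I,\cdot)=\sum_Bu_B\nu_B(I).
$$
A convex function $\psi\ge0$ on $[0,\infty)$ with $\psi(0)=0$ is superadditive. So $\int\psi(G_nu)$ is nonincreasing in $n$. We use this for $\psi(s)=s$, $s^r$ and $(s-\lambda)_+^r$. In particular,
$$
\rho(u):=\lim_n\|G_nu\|_r^r=\inf_n\|G_nu\|_r^r
$$
exists. For $I\in\D_n$, the family $c$ with $c_B=u_B1_I$ satisfies
$$
N(c)^r=2^{-n}\|\hat u\|_r^r+2^{-nr}\Big(\sum u_B\phi(B)\Big)^r.
$$
Sum over the $2^n$ intervals and let $n\to\infty$. As $r>1$, the second term disappears, and (\ref{nu}) gives
\begin{equation}\label{rho}
\|\hat u\|_r^r\le\rho(u)\le K^r\|\hat u\|_r^r.
\end{equation}

\medskip
{\sl Claim. For every integer $j\ge0$ and every $s\in T$ beginning with $v_0$, there are $B\in\B$, all of whose members have $s$ as an initial segment, and a finitely supported $u\ge0$ such that}
$$
\hat u=j1_B,\qquad\rho(u)\le2jK^r|B|.
$$
Together with (\ref{rho}), the claim gives $j^r\le2jK^r$ for all $j$, which is absurd. So the claim will show that $X\notin\Fp$.

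For $j=0$ take $B=\{s\}$ and $u=0$. Assume the claim for $j$, and fix $s$. Put $q=\min\{r,2\}>1$. Choose $\e>0$, and then $L\in\N$, so that
\begin{equation}\label{eps}
\big((2j+1)K^r+2\e\big)^{1/r}+3\e\le\big((2j+2)K^r\big)^{1/r},\qquad (K^rj^r+1)L^{1-q}\le\e^r.
\end{equation}
For each $v\in V$, apply the induction hypothesis to the sequence $s$ followed by $v$. This gives $B_v$ and $u_v$, and the sets $B_v$ are pairwise disjoint. Choose $\lambda_v\in\N$ with $\|(G_0u_v-\lambda_v)_+\|_r^r\le\e^r|B_v|$.

Partition $V$ according to the pair $(|B_v|,\lambda_v)$. Let $(b,\lambda)$ be the value of this pair on the piece given by Lemma \ref{color}. Choose $\delta>0$ with $2K\lambda^{r-1}L\delta\le\e^r$. Then take $F$ in this piece with $|F|=Lk$ for some $k\ge1$ and $\sum_{v\in F}w(v)\le\delta Lk$ for all $w\in\W$.

Let $d_B$ denote the unit vector on $\B$ at $B$. By the induction hypothesis and (\ref{rho}), we can fix $n$ so large that, with $h_v=G_nu_v$,
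\begin{itemize}
\item[(a)] $\|h_v\|_r^r\le(2jK^r+\e)b$ for all $v\in F$;
\item[(b)] $\|\sum_{v\in F}h_v\|_r^r\le(K^rj^r+1)bLk$;
\item[(c)] $\|G_nd_B\|_r^r\le(K^r+\e)|B|$ whenever $B$ is a nonempty union of sets $B_v$, $v\in F$.
\end{itemize}

We now thin out $F$ so that the functions $h_v$ become almost disjoint. Let $E$ be a uniformly distributed random subset of $F$ with $k$ elements, and put
$$
S=\sum_{v\in F}h_v,\qquad M=\max_{v\in E}h_v,\qquad \Delta=\sum_{v\in E}h_v-M.
$$
Pointwise,
$$
\Delta^2\le\sum_{v\in E}h_v\Delta\le\sum_{v,v'\in E,\ v\ne v'}h_vh_{v'}.
$$
Two given distinct points of $F$ both lie in $E$ with probability at most $L^{-2}$, so $\E\Delta^2\le L^{-2}S^2$. It follows that $\E\Delta^r\le L^{-q}S^r$: use Jensen's inequality if $r\le2$, and $\Delta\le S$ if $r>2$. By (b) and (\ref{eps}), we can fix $E$ with $\|\Delta\|_r^r\le\e^rbk$.

Let $B=\bigcup_{v\in E}B_v$ and $u=\sum_{v\in E}u_v+d_B$. Then $|B|=bk$ and $\hat u=(j+1)1_B$. Every member of $B_v$ has $v$ among its terms, so $\phi(B)\le b\delta Lk=\delta L|B|$. By (\ref{L1}), the function $g=G_nd_B$ satisfies $\|g\|_1\le2K\delta L|B|$. Put $h=\min\{M,\lambda\}$ and write
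$$
G_nu=\max\{h,g\}+\min\{h,g\}+(M-h)+\Delta.
$$
The last term has already been estimated. For the others we have
\begin{align*}
\|\max\{h,g\}\|_r^r&\le\sum_{v\in E}\|h_v\|_r^r+\|g\|_r^r\le\big((2j+1)K^r+2\e\big)|B|,\\
\|\min\{h,g\}\|_r^r&\le\lambda^{r-1}\|g\|_1\le\e^r|B|,\\
\|M-h\|_r^r&\le\sum_{v\in E}\|(h_v-\lambda)_+\|_r^r\le\sum_{v\in E}\|(G_0u_v-\lambda)_+\|_r^r\le\e^r|B|.
\end{align*}
The triangle inequality and (\ref{eps}) give $\rho(u)\le\|G_nu\|_r^r\le2(j+1)K^r|B|$. This proves the claim and the proposition. \qed

\noindent{\bf Proof of Theorem \ref{main}: \ } By Lemma \ref{many} there is a critical $\kappa$ that is not the density character of any $Z_n$. Let $X$ be given by Proposition \ref{crit}. Every subspace of $X$ outside $\Fp$ has density character exactly $\kappa$, so no $Z_n$ embeds into $X$. \qed

\noindent{\bf Remark.} The criterion of \cite{js} also holds for $0<p<1$. The arguments of \cite{ros1,er} carry over as follows.

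A subspace $X\subset L_p(\mu)$ that is supported on a $\sigma$-finite set belongs to $\Fp$. If $X$ is not so supported, transfinite induction and the pigeonhole principle give $\e>0$, unit vectors $x_\a\in X$ and disjoint sets $E_\a$, $\a<\aleph_1$, with $\int_{E_\a}|x_\a|^p\ge\e$. Choose finite sets $F_\a\not\ni\a$ with
$$
\sum_{\beta\notin F_\a\cup\{\a\}}\int_{E_\beta}|x_\a|^p<\e/2.
$$
L\'az\'ar's free set theorem gives an uncountable $A$ with $\beta\notin F_\a$ for all $\a,\beta\in A$. The inequality $|s+t|^p\le|s|^p+|t|^p$ then yields
$$
\frac\e2\sum_{\a\in A}|a_\a|^p\le\Big\|\sum_{\a\in A}a_\a x_\a\Big\|_p^p\le\sum_{\a\in A}|a_\a|^p.
$$

Conversely, suppose that an uncountable family in $L_p$ of a probability space satisfies $\|\sum a_\a x_\a\|_p^p\ge c\sum|a_\a|^p$ with $c>0$. For some $M$, infinitely many of its members satisfy $\int_{|x_\a|>M}|x_\a|^p\le c/2$. Averaging over signs gives $cn\le(M^2n)^{p/2}+cn/2$ for all $n$, which is false.

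For $p=2$ the criterion fails trivially, since $\ell_2(\aleph_1)\in\mathcal F_2$.

\section{Higher cardinals}

We now ask how large a complete set of obstructions has to be, and whether one exists at all.

Let $m$ be a finite, nonnegative, finitely additive measure defined on all subsets of a set $I$. Suppose that $I$ is not a countable union of $m$-null sets. The countable unions of null sets then form a proper $\sigma$-ideal $\mathcal I$. This ideal is $\sigma$-saturated; that is, every disjoint family of sets outside $\mathcal I$ is countable. We use two classical theorems of Ulam and Tarski on proper $\sigma$-saturated $\sigma$-ideals \cite[Chapter 10]{jech}.
\begin{itemize}
\item[(U1)] If $\mathcal I$ contains all singletons, then some cardinal $\le|I|$ is weakly inaccessible.
\item[(U2)] If no cardinal $\le2^{\aleph_0}$ is weakly inaccessible, then there is $S\notin\mathcal I$ such that $\{A\subset I:S\setminus A\in\mathcal I\}$ is an ultrafilter, necessarily countably complete.
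\end{itemize}

\begin{thm}\label{large}
Let $2<p<\infty$ and let $\mathcal Z$ be a set of Banach spaces outside $\Fp$. Suppose that no cardinal $\le|\mathcal Z|$ is weakly inaccessible. Then some subspace of an $L_p$ space lies outside $\Fp$ and contains no member of $\mathcal Z$.
\end{thm}

\pf We argue as for Theorem \ref{main}. In view of Lemma \ref{many}, it suffices to show that a nonempty family $(\kappa_i)_{i\in I}$ of critical cardinals with $|I|\le|\mathcal Z|$ has a critical upper bound.

Let $(V_i,\W_i)$ be witnesses, and put $V=(\prod_iV_i)\times\N^I$, where $\N=\{1,2,\dots\}$. The functions
$$
(v,f)\mapsto\sum_im(i)\,\frac{w_i(v_i)}{f(i)},
$$
with $m$ a finitely supported probability on $I$ and $w_i\in\W_i$, form a convex set. Let $\W$ be its closure. Taking $m$ to be the point mass at $i$ shows that sets of cardinality less than $\kappa_i$ are charged. It remains to prove that each $W\in\W$ has a zero.

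Write $W$ as the limit of a net of the functions above. After passing to a subnet, the probabilities converge weak$^*$ in $\ell_\infty(I)^*$ to a finitely additive probability $m$, and for each $i$ the weights converge to some $w_i\in\W_i$. Choose $v_i$ with $w_i(v_i)=0$. Then
$$
W(v,f)\le\int_{I\setminus F}\frac1f\,dm\qquad\text{for all $f$ and all finite }F\subset I.
$$
The finitely additive measure $m'(A)=\inf\{m(A\setminus F):F\text{ finite}\}$ vanishes on singletons. By (U1), $I$ is a disjoint union of $m'$-null sets $N_k$, $k\ge1$. Put $f=k$ on $N_k$. Then $W(v,f)\le m'(N_1\cup\dots\cup N_k)+1/k=1/k$ for every $k$, so $W(v,f)=0$. \qed

An uncountable cardinal $\kappa$ is {\sl $\omega_1$-strongly compact} if every $\kappa$-complete filter, on any set, extends to a countably complete ultrafilter. Every larger cardinal then has the same property. Bagaria and Magidor \cite{bm} characterized these cardinals by reflection principles in logic and topology, and Lemma \ref{many} and Theorem \ref{large} parallel their results on the least such cardinal. Membership in $\Fp$ gives a further reflection principle of this kind.

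\begin{thm}\label{reflect}
Let $2<p<\infty$ and let $\kappa$ be a regular uncountable cardinal. Consider the following statements.
\begin{itemize}
\item[(1)] The cardinal $\kappa$ is $\omega_1$-strongly compact.
\item[(2)] A subspace of an $L_p$ space belongs to $\Fp$ whenever all its subspaces of density character less than $\kappa$ do.
\end{itemize}
Then (1) implies (2). If no cardinal $\le2^{\aleph_0}$ is weakly inaccessible, then (2) implies (1).
\end{thm}

\pf Assume (1), and let $X$ satisfy the hypothesis in (2). Let $I$ be the set of subspaces $E\subset X$ of density character less than $\kappa$. Since $\kappa$ is regular, the sets $\{E:E\supset E_0\}$, $E_0\in I$, generate a $\kappa$-complete filter. Extend it to a countably complete ultrafilter $\mathcal U$. For each $E$ choose an embedding $J_E$ into $L_p$ of a probability space and an integer $K_E$ with $\|x\|\le\|J_Ex\|\le K_E\|x\|$ on $E$.

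A function on $I$ with at most $2^{\aleph_0}$ values is constant on a member of $\mathcal U$. So $K_E$ equals a fixed $K$ for $\mathcal U$-almost every $E$. Likewise, for each finite $F\subset X$, the joint law of $(J_Ex)_{x\in F}$ is a fixed law for $\mathcal U$-almost every $E$. These laws are consistent. By Kolmogorov's extension theorem they are the finite dimensional distributions of a family $(\xi_x)_{x\in X}$ of random variables. The map $x\mapsto\xi_x$ is linear and $\|x\|\le\|\xi_x\|_p\le K\|x\|$, since both properties can be read off from those distributions. Hence $X\in\Fp$.

Now assume (2) and the hypothesis on $2^{\aleph_0}$. By Proposition \ref{crit}, no cardinal $\ge\kappa$ is critical. Let $\mathcal G$ be a $\kappa$-complete filter on a set $I$. Put $V=\N^I$, and let $\W$ consist of the functions $f\mapsto\int(1/f)\,dm$, where $m$ runs over the finitely additive probabilities on all subsets of $I$ that give measure one to each member of $\mathcal G$. This set is compact and convex.

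We check that every $A\subset V$ with $|A|<\kappa$ is charged. Define $\pi:I\to[0,1]^A$ by $\pi(i)=(1/f(i))_{f\in A}$. The cube has a base of cardinality less than $\kappa$. Let $O$ be the union of those basic open sets whose preimage is disjoint from some member of $\mathcal G$. By $\kappa$-completeness, $\pi^{-1}(O)$ is also disjoint from a member of $\mathcal G$, so there is $i$ with $\pi(i)\notin O$. The preimage of each neighborhood of $\pi(i)$ meets every member of $\mathcal G$. Hence $\pi$ converges to $\pi(i)$ along some ultrafilter containing $\mathcal G$. The corresponding member of $\W$ is strictly positive on $A$.

Since no cardinal $\ge\kappa$ is critical, $V$ itself is charged, say by $m$. Then $I$ is not a disjoint union of $m$-null sets $N_k$, $k\ge1$, for otherwise the function $f$ equal to $k$ on $N_k$ would have $\int(1/f)\,dm=0$. Now (U2) supplies a countably complete ultrafilter. It contains $\mathcal G$, because the complements of the members of $\mathcal G$ are null. \qed

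\begin{co}
Let $2<p<\infty$. If there is no weakly inaccessible cardinal, then there is no complete set of obstructions. If no cardinal $\le2^{\aleph_0}$ is weakly inaccessible, in particular if the continuum hypothesis holds, then a complete set of obstructions exists if and only if there is an $\omega_1$-strongly compact cardinal.
\end{co}

\pf The members of a complete set of obstructions lie outside $\Fp$, so the first assertion follows from Theorem \ref{large}.

If a complete set of obstructions exists, then statement (2) of Theorem \ref{reflect} holds for any regular uncountable $\kappa$ larger than the density characters of its members. Conversely, suppose that (2) holds for $\kappa$. Take one representative of each isomorphism class of subspaces of $L_p$ spaces that lie outside $\Fp$ and have density character less than $\kappa$. These form a complete set of obstructions. The second assertion now follows from Theorem \ref{reflect}. \qed

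\end{document}
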